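\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Sp}{\mathcal S^+}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\qed}{\hfill $\Box$}

\begin{document}

\title{On Gaussian saturation in the Brascamp-Lieb inequality
and in its reverse form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Lieb and Barthe that centered
Gaussians determine the best constants in the multidimensional Brascamp-Lieb
inequality and in its reverse form. Both inequalities, for all data, come from
the first and second derivative tests at a maximum point of one function of
finitely many variables.
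\end{abstract}

\noindent{\bf Introduction}

\medskip
All spaces in this paper are Euclidean, with scalar product
$\lag\cdot,\cdot\rag$ and Lebesgue measure. Given linear surjections
$B_i:\R^n\to\R^{n_i}$ and exponents $c_i>0$, the Brascamp-Lieb inequality bounds
\[ \int_{\R^n}\prod_{i=1}^m f_i^{c_i}(B_ix)\,dx \]
by a multiple of $\prod_i(\int f_i)^{c_i}$. That the best constant can be read
off from centered Gaussians was shown by Brascamp and Lieb \cite{BL} when all
$n_i=1$, using rearrangements, and by Lieb \cite{Li} in general, through a study
of the maximizers of Gaussian kernels. Barthe \cite{Ba} discovered a reverse
inequality, which extends that of Pr\'ekopa and Leindler, and proved the two
statements together. His argument is short, but it rests on the Brenier-McCann
theorem and on Caffarelli's regularity theory for the Monge-Amp\`ere equation.

Later proofs use the heat equation \cite{CLL,BCCT,BC,BH} or stochastic control.
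The most direct one known to us which covers both inequalities is Lehec's
\cite{Le}, based on the Bou\'e-Dupuis formula. These methods apply in the first
place to data having a Gaussian extremizer. The remaining data need a second
argument: an induction over critical subspaces \cite{BCCT,Le,CL}, or a passage
through a regularized problem \cite{BCCT,BN}. Liu, Courtade, Cuff and Verd\'u
\cite{LCCV} merged the two inequalities into a forward-reverse inequality, which
they proved by entropic duality and a doubling argument; see also \cite{BW}, and
\cite{MNT} for a recent variant relying on the central limit theorem.

\medskip
Section 1 contains a complete proof of the theorem of Lieb and Barthe. It uses
no transport map, stochastic integral or entropy, and it never asks whether an
extremizer exists. Apart from basic integration theory, the only tool is
differential calculus in finite dimension. We multiply the given functions by
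Gaussians and maximize over the parameters. The second derivative test then
provides a direction in which all the Gaussians can be made narrower at no
cost. So they may be taken very narrow, in which case the given functions are
seen as constants and only the Gaussian inequality is left.

\medskip
In Section 2 we compare this argument with the earlier ones, and we indicate the
origin of the ideas that it borrows.

\section{Proof of the direct and reverse inequalities}

Let $\Sp(\R^d)$ be the set of symmetric positive definite $d\times d$ matrices.
Inequalities between symmetric matrices are meant in the sense of quadratic
forms, and $B^*$ is the adjoint of $B$. The centered Gaussians are the functions
\[ G_A(y)=e^{-\lag Ay,y\rag/2},\qquad A\in\Sp(\R^d), \]
for which $\int G_A=(2\pi)^{d/2}(\det A)^{-1/2}$. We write $L_1^+(\R^d)$ for the
set of integrable functions from $\R^d$ to $[0,\infty)$, and $\int^*$ for the
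outer integral. Here is the result to be proved, Theorem 1 of \cite{Ba}.

\begin{theo}\label{main}
For $1\le i\le m$ let $c_i>0$ and let $B_i:\R^n\to\R^{n_i}$ be linear and onto.
Suppose that $\sum_i c_in_i=n$ and $\bigcap_i\ker B_i=\{0\}$. For
$f=(f_i)_{i=1}^m$ with $f_i\in L_1^+(\R^{n_i})$, put
\begin{align*}
I(f)&=\int_{\R^n}^*\sup\Big\{\prod_{i=1}^m f_i^{c_i}(y_i)\;;\;
      y_i\in\R^{n_i},\ \sum_{i=1}^m c_iB_i^*y_i=x\Big\}\,dx,\\
J(f)&=\int_{\R^n}\prod_{i=1}^m f_i^{c_i}(B_ix)\,dx .
\end{align*}
Let $E$ and $F$ be the best constants in the inequalities
\[ I(f)\ge E\prod_{i=1}^m\Big(\int f_i\Big)^{c_i},\qquad
   J(f)\le F\prod_{i=1}^m\Big(\int f_i\Big)^{c_i}, \]
and let $E_g$ and $F_g$ be the best constants when all the $f_i$ are centered
Gaussians. Then $E=E_g=\sqrt D$ and $F=F_g=1/\sqrt D$, where
\[ D=\inf\left\{\frac{\det\big(\sum_i c_iB_i^*A_iB_i\big)}
   {\prod_i(\det A_i)^{c_i}}\;;\;A_i\in\Sp(\R^{n_i})\right\}. \]
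\end{theo}

\noindent{\bf Remark 1:} The value $D=0$ is allowed, with $1/0=+\infty$. The
restrictions $m\ge n$ and $n_i\le n$ of \cite{Ba} need not be imposed.

\smallskip\noindent{\bf Remark 2:} A positive $D$ need not be attained. For the
forms $x_1$, $x_2$, $x_1+x_2$ on $\R^2$, with exponents $1,\frac12,\frac12$, the
quotient defining $D$ is
\[ \frac{A_2+A_3}{2\sqrt{A_2A_3}}+\frac{\sqrt{A_2A_3}}{4A_1}, \]
which is always larger than its infimum $1$. Such data will require no special
treatment.

\bigskip
The proof consists of three lemmas. The first is the usual Gaussian computation,
as in \cite{Ba}.

\begin{lem}\label{gauss}
One has $E_g=\sqrt D$ and $F_g=1/\sqrt D$.
\end{lem}
{\bf Proof:} Let $A_i\in\Sp(\R^{n_i})$. The matrix $M=\sum_i c_iB_i^*A_iB_i$ is
positive definite, and the integrand of $J((G_{A_i}))$ is $G_M$. Given
$x\in\R^n$, write $y_i=A_iB_iM^{-1}x+z_i$. The constraint
$\sum_i c_iB_i^*y_i=x$ becomes $\sum_i c_iB_i^*z_i=0$, and under this constraint
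\[ \sum_i c_i\lag A_i^{-1}y_i,y_i\rag
   =\lag M^{-1}x,x\rag+\sum_i c_i\lag A_i^{-1}z_i,z_i\rag . \]
Hence the integrand of $I((G_{A_i^{-1}}))$ is $G_{M^{-1}}$. Since
$\sum_i c_in_i=n$, we get
\[ \frac{I((G_{A_i^{-1}}))}{\prod_i(\int G_{A_i^{-1}})^{c_i}}
  =\left(\frac{\det M}{\prod_i(\det A_i)^{c_i}}\right)^{1/2}
  =\frac{\prod_i(\int G_{A_i})^{c_i}}{J((G_{A_i}))}, \]
and it remains to take the infimum. \qed

\bigskip
To treat $I$ and $J$ at once, we use the forward-reverse formulation of
\cite{LCCV}. Let $X$ be a Euclidean space. For $0\le i\le m$, let
$L_i:X\to\R^{n_i}$ be linear and let $w_i$ be a non-zero real number. We assume
that
\begin{equation}\label{hyp}
\sum_{i=0}^m w_in_i=0,\qquad\text{and}\qquad
x\mapsto(L_ix)_{w_i>0}\ \text{ maps $X$ bijectively onto }
\prod_{w_i>0}\R^{n_i}.
\end{equation}
Call a family $(f_i)_{i=0}^m$, with $f_i\in L_1^+(\R^{n_i})$, {\it admissible} if
\[ \prod_{w_i>0}f_i(L_ix)^{w_i}\le\prod_{w_i<0}f_i(L_ix)^{|w_i|}
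   \qquad\text{for all }x\in X . \]
The following lemma is the heart of the matter.

\begin{lem}\label{fund}
Assume (\ref{hyp}), and let $0<K<\infty$. If the inequality
\begin{equation}\label{FR}
\prod_{w_i>0}\Big(\int f_i\Big)^{w_i}\le
K\prod_{w_i<0}\Big(\int f_i\Big)^{|w_i|}
\end{equation}
holds for all admissible families of centered Gaussians, then it holds for all
admissible families.
\end{lem}

\noindent{\bf Proof of Theorem \ref{main}:} Obviously $E\le E_g$ and $F\ge F_g$.
By Lemma \ref{gauss} we may suppose that $D>0$, and we have to show the opposite
inequalities. In both cases $n_0=n$.

First take $X=\R^n$, $w_0=1$, $L_0=\Id$, and $w_i=-c_i$, $L_i=B_i$ for $i\ge1$.
A family is admissible when $f_0$ lies below the integrand of
$J(f_1,\dots,f_m)$. So (\ref{FR}) holds for Gaussians with $K=F_g$, and
therefore in general. Letting $f_0$ increase to that integrand gives $F\le F_g$.

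Next take $X=\prod_{i\ge1}\R^{n_i}$, $w_0=-1$,
$L_0y=\sum_{i\ge1}c_iB_i^*y_i$, and $w_i=c_i$, $L_iy=y_i$ for $i\ge1$. Now a
family is admissible when $f_0$ lies above the integrand of $I(f_1,\dots,f_m)$.
So (\ref{FR}) holds for Gaussians with $K=1/E_g$, and therefore in general. If
$f_1,\dots,f_m$ are bounded, then so is this integrand, and the infimum over
$f_0$ gives $I(f)\ge E_g\prod_{i\ge1}(\int f_i)^{c_i}$. Truncation and monotone
convergence remove the boundedness assumption. Thus $E\ge E_g$. \qed

\bigskip
We turn to the tool needed for Lemma \ref{fund}. It concerns a single Borel
function $\varphi:\R^d\to[-\beta,\beta]$. For $x\in\R^d$ and $A\in\Sp(\R^d)$,
define
\begin{gather*}
W(x,A)=\inf_{b\in\R^d}\ \log\int_{\R^d}
       e^{\varphi(x+y)+\lag b,y\rag}\,G_A(y)\,dy,\\
U(x,A)=W(x,A)-\log\int G_A .
\end{gather*}
Let $Z$ be a standard Gaussian vector in $\R^d$, and let $\kappa=e^{2\beta}$.

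\begin{lem}\label{tool}
The function $W$ is smooth and has the following properties.
\begin{enumerate}
\item[\rm(a)] $\Ex\,\varphi(x+A^{-1/2}Z)\le U(x,A)\le
  \log\Ex\,e^{\varphi(x+A^{-1/2}Z)}$. In particular $|U|\le\beta$.
\item[\rm(b)] $\displaystyle\max_{x}\Big(W(x,A)-\tfrac12\lag Ax,x\rag\Big)
  =\log\int e^\varphi G_A$.
\item[\rm(c)] For each $(x,A)$ there is a symmetric matrix $H$ such that
  $\kappa^{-1}A\le H\le\kappa A$ and
  \[ \nabla_x^2W(x,A)=A-H,\qquad
     \frac{d}{dt}\Big|_{t=0}W(x,A+tH)=-\frac d2 . \]
\end{enumerate}
\end{lem}
{\bf Proof:} With $Y=A^{-1/2}Z$, we have
$U(x,A)=\inf_b\log\Ex\,e^{\varphi(x+Y)+\lag b,Y\rag}$. Jensen's inequality gives
the lower bound in (a), and the choice $b=0$ gives the upper bound.

Consider the smooth function
$\Lambda(p,A)=\log\int e^{\varphi(y)+\lag p,y\rag}G_A(y)\,dy$. Translating the
variable of integration and setting $p=b+Ax$, we find
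\begin{equation}\label{leg}
W(x,A)=\tfrac12\lag Ax,x\rag+\inf_{p}\big(\Lambda(p,A)-\lag p,x\rag\big).
\end{equation}
The gradient and the Hessian of $\Lambda$ in $p$ are the mean and the covariance
matrix $C$ of the probability measure $\mu$ proportional to
$e^{\varphi(y)+\lag p,y\rag}G_A(y)\,dy$. With respect to the Gaussian law of mean
$A^{-1}p$ and covariance $A^{-1}$, the measure $\mu$ has a density between
$\kappa^{-1}$ and $\kappa$. As the variance of a linear form $\ell$ is
$\min_{a\in\R}\int(\ell-a)^2d\mu$, it follows that
\[ \kappa^{-1}A^{-1}\le C\le\kappa A^{-1}. \]
So $\Lambda$ is uniformly convex in $p$, and the infimum in (\ref{leg}) is
attained at the unique $p=p(x,A)$ for which $\mu$ has mean $x$. This infimum is
at most $\Lambda(0,A)$, with equality for $x=\nabla_p\Lambda(0,A)$, which is (b).

By the implicit function theorem $p(x,A)$ is smooth, hence so is $W$, and
$\partial_xp=C^{-1}$. When we differentiate (\ref{leg}), the variation of $p$
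does not contribute, since $p$ is a critical point. Thus $\nabla_xW=Ax-p$ and
$\nabla_x^2W=A-C^{-1}$. Likewise, for every symmetric matrix $H$,
\[ \frac{d}{dt}\Big|_{t=0}W(x,A+tH)
  =\tfrac12\lag Hx,x\rag-\tfrac12\int\lag Hy,y\rag\,d\mu(y)
  =-\tfrac12\tr(HC). \]
We obtain (c) with $H=C^{-1}$. \qed

\bigskip
We now place ourselves under the assumptions of Lemma \ref{fund}. For
$A=(A_i)_{i=0}^m$ with $A_i\in\Sp(\R^{n_i})$, set
\[ N(A)=\sum_{i=0}^m w_iL_i^*A_iL_i . \]
The family $(G_{A_i})$ is admissible exactly when $N(A)\ge0$, so the hypothesis
on Gaussians reads
\begin{equation}\label{G}
N(A)\ge0\quad\Longrightarrow\quad\sum_i w_i\log\int G_{A_i}\le\log K .
\end{equation}
By (\ref{hyp}) there are families $Q$ with $N(Q)$ positive definite: take
$Q_i=\Id$ when $w_i<0$, and a large multiple of $\Id$ when $w_i>0$.

A routine approximation reduces Lemma \ref{fund} to the following assertion.

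\medskip\noindent
$(*)$ {\it Let $N(Q)$ be positive definite. Let $\varphi_i:\R^{n_i}\to\R$ be
bounded functions such that each $w_i\varphi_i$ is upper semicontinuous and
$\sum_i w_i\varphi_i(L_ix)\le0$ on $X$. Then}
\[ \sum_i w_i\log\int e^{\varphi_i}G_{Q_i}\le\log K . \]

Indeed, let $(f_i)$ be admissible and let $\eta,\delta>0$. The
Vitali-Carath\'eodory theorem \cite[Theorem 2.25]{Ru} gives functions
$0\le u_i\le f_i\le v_i\le+\infty$, with $u_i$ bounded and upper semicontinuous,
$v_i$ lower semicontinuous, and $\int(v_i-u_i)<\eta$. Put $\psi_i=w_i\log u_i$
if $w_i>0$, and $\psi_i=w_i\log(v_i+\delta)$ if $w_i<0$. These functions are
upper semicontinuous, with values in $[-\infty,R]$ for some $R>0$, and
$\sum_i\psi_i(L_ix)\le0$. Define $\varphi_i$ by
$w_i\varphi_i=\max(\psi_i,-mR)$. We still have $\sum_i w_i\varphi_i(L_ix)\le0$,
because a term equal to $-mR$ outweighs the $m$ others. Since
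$w_i\varphi_i\ge\psi_i$, assertion $(*)$ applied to $tQ$, $t>0$, yields
\[ \prod_{w_i>0}\Big(\int u_i\,G_{tQ_i}\Big)^{w_i}\le
   K\prod_{w_i<0}\Big(\int(v_i+\delta)\,G_{tQ_i}\Big)^{|w_i|}. \]
Letting $\delta$, then $t$, then $\eta$ tend to zero, we get (\ref{FR}).

\bigskip\noindent{\bf Proof of Lemma \ref{fund}:} We prove $(*)$. Let $\beta$ be
a common bound for the $|\varphi_i|$, and let $W_i$, $U_i$ be the functions
associated with $\varphi_i$. For $x\in X$ and $A$ in
$\mathcal A=\{A\,;\,N(A)\ge N(Q)\}$, define
\[ \Phi(x,A)=\sum_i w_iW_i(L_ix,A_i)-\tfrac12\lag N(Q)x,x\rag . \]
By (\ref{hyp}) we can choose $x^0$ so that, for every $i$ with $w_i>0$, the point
$L_ix^0$ realizes the maximum in Lemma \ref{tool}(b) for $W_i$ and $Q_i$. For the
other indices, (b) is an inequality in the right direction. Hence
\[ \sum_i w_i\log\int e^{\varphi_i}G_{Q_i}\le\Phi(x^0,Q), \]
and it suffices to show that $\Phi(x^0,Q)\le\log K$. By (\ref{G}), on
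$X\times\mathcal A$,
\begin{equation}\label{up}
\Phi(x,A)\le\log K+\sum_i w_iU_i(L_ix,A_i)-\tfrac12\lag N(Q)x,x\rag ,
\end{equation}
and the sum on the right is bounded, by Lemma \ref{tool}(a).

For $0<\eps<1$, introduce the penalty
\[ P_\eps(A)=\sum_i\Big(\tr A_i^{-1}+\eps\log\det(\Id+A_i)\Big). \]
It is positive, and it tends to infinity when an eigenvalue of some $A_i$ tends
to $0$ or to $\infty$. Together with (\ref{up}), this shows that
$\Phi-\eps P_\eps$ has compact superlevel sets in $X\times\mathcal A$. So it
attains its maximum at a point $(x^\eps,A^\eps)$, and
\begin{equation}\label{low}
\Phi(x^0,Q)-\eps P_\eps(Q)\le\Phi(x^\eps,A^\eps).
\end{equation}

Write $A=A^\eps$ for a moment, and let $H_i$ be the matrix given by Lemma
\ref{tool}(c) for $W_i$ at $(L_ix^\eps,A_i)$. The Hessian of $\Phi$ in $x$ is
non-positive at the maximum, which means that
\[ N(A)-N(H)-N(Q)\le0 . \]
As $A\in\mathcal A$, we deduce that $N(H)\ge0$. Therefore $A+tH$ stays in
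$\mathcal A$ for all $t\ge0$. The derivative of $\Phi(x^\eps,A+tH)$ at $t=0$ is
$-\frac12\sum_i w_in_i=0$. By maximality, the derivative of $P_\eps(A+tH)$ must
be non-negative. Using $\kappa^{-1}A_i\le H_i\le\kappa A_i$, we obtain
\[ 0\le\sum_i\Big(-\tr\big(A_i^{-1}H_iA_i^{-1}\big)
       +\eps\tr\big((\Id+A_i)^{-1}H_i\big)\Big)
   \le-\kappa^{-1}\sum_i\tr A_i^{-1}+\eps\kappa\sum_i n_i . \]
Consequently $(A_i^\eps)^{-1}\to0$ for every $i$, as $\eps\to0$.

By (\ref{up}) and (\ref{low}) the points $x^\eps$ are bounded, so they converge
to some $x^*$ along a sequence $\eps\to0$. Along this sequence
$L_ix^\eps+(A_i^\eps)^{-1/2}z\to L_ix^*$ for every $z\in\R^{n_i}$. Apply the
upper bound of Lemma \ref{tool}(a) if $w_i>0$, and the lower bound if $w_i<0$. In
both cases, Fatou's lemma and the upper semicontinuity of $w_i\varphi_i$ give
\[ \limsup\,w_iU_i(L_ix^\eps,A_i^\eps)\le w_i\varphi_i(L_ix^*). \]
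Passing to the limit in (\ref{low}) and (\ref{up}), we conclude that
\[ \Phi(x^0,Q)\le\log K+\sum_i w_i\varphi_i(L_ix^*)\le\log K . \]
This proves $(*)$, hence Lemma \ref{fund} and Theorem \ref{main}. \qed

\section{Link with the earlier proofs}

Neither Theorem \ref{main} nor Lemma \ref{fund} is a new statement. The latter is
the Gaussian saturation theorem for forward-reverse inequalities
\cite{LCCV,CL}, which is thus reproved at no extra cost.

The closest arguments are those which propagate a pointwise inequality along the
heat flow by a maximum principle. This idea appears in Borell's proof of
Ehrhard's inequality \cite{Bo}, and it was applied to the two inequalities of
Theorem \ref{main} by Barthe and Huet \cite{BH}; for a heat flow treatment of the
geometric forward-reverse inequality, see Zhang \cite{Zh}. In these proofs the
covariance of the smoothing Gaussians moves along a ray fixed in advance. The ray
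has to come from a Gaussian extremizer, and this is why data like those of
Remark 2 are left out. Here the covariances are among the variables of the
maximization, and the direction $H$ in which they move is supplied by the
functions themselves. The infimum over $b$ in the definition of $W$ makes this
possible: it produces a matrix $H$ which both governs the Hessian in $x$ and
changes $W$ at a rate depending only on the dimension. To our knowledge, this way
of proving the theorem is new.

Several ingredients are borrowed. Multiplying the functions of a Brascamp-Lieb
inequality by translated Gaussians goes back to an observation of K.~Ball (see
\cite{Ba,BCCT}). Up to a sign and a quadratic term, $W$ is the Cram\'er transform
of the measure $e^{\varphi}G_A\,dy$. Increasing the matrix of a Gaussian factor
in the direction of the inverse covariance of the current measure is the rule of
Eldan's stochastic localization \cite{El}, and our argument may be seen as a
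static, deterministic counterpart of that process. The use of a penalty and of
semicontinuous limits is standard in the theory of viscosity solutions
\cite{CIL}.

Finally, because of the limits that it involves, the present proof does not
describe the equality cases. For this question the transport method of \cite{Ba}
keeps its advantage.

\end{document}
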